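\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}{{\tilde\omega}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title[Smoothness of bounded solutions: a short proof]{Smoothness of bounded solutions to complex Monge-Amp\`ere equations on Hermitian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Badiane, Lu and Zeriahi: on a compact Hermitian manifold, a bounded solution of a degenerate complex Monge-Amp\`ere equation, with no monotonicity assumption in the unknown, is smooth wherever the data are regular. The Laplacian estimate is derived from $\log(1+\lambda)$, where $\lambda$ is the largest eigenvalue of the metric. For this quantity the torsion is absorbed by a single Cauchy-Schwarz inequality. The approximation is monotone and has the given solution as a lower barrier, so no $L^\infty$ estimate of Ko{\l}odziej type is needed.
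\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Pluripotential theory often produces solutions of complex Monge-Amp\`ere equations which are only known to be bounded. If the right-hand side is not increasing in the unknown, uniqueness may fail, and one cannot prove regularity by constructing a smooth solution of the same equation. Badiane, Lu and Zeriahi \cite{BLZ26} recently proved a very general regularity theorem for such solutions. The purpose of this note is to prove it more simply.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$. Let $\theta$ be a smooth semipositive $(1,1)$-form, not necessarily closed. We assume that $\theta$ is \emph{big}: there are a constant $\delta_0>0$ and a quasi-psh function $\rho$, with analytic singularities along an analytic set $D$, such that $\theta+dd^c\rho\geq\delta_0\omega$. The equation is
\begin{equation}\tag{CMAE}\label{eq: CMAE}
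(\theta+dd^c\varphi)^n=e^{f(\cdot,\varphi)+\psi^+-\psi^-}\omega^n .
\end{equation}
Here $f\in C^\infty(X\times\R)$, and $\psi^\pm$ are quasi-psh on $X$ and smooth on an arbitrary open set $\Omega\subset X$.

\begin{theorem}[{\cite[Theorem 1.1]{BLZ26}}]\label{thm: main}
Every bounded $\theta$-psh solution $\varphi$ of \eqref{eq: CMAE} is smooth on $\Omega\setminus D$.
\end{theorem}

Our proof also gives constants $A,C$ such that
\begin{equation}\label{eq: main bound}
\theta+dd^c\varphi\leq Ce^{-\psi^--A\rho}\,\omega\quad\text{on }\Omega\setminus D.
\end{equation}

For $\theta$ K\"ahler and $\psi^\pm=0$, the theorem is due to Sz\'ekelyhidi and Tosatti \cite{ST11}, who used the K\"ahler-Ricci flow. Their method was carried over to Hermitian metrics by Nie \cite{Nie14} and Ko{\l}odziej-Nguyen \cite{KN19}. Densities of the form $e^{\psi^+-\psi^-}$ were treated by P\u{a}un \cite{Pau08}, and then in \cite[Appendix B]{BBEGZ19}, \cite{DnL17} and, on Hermitian manifolds, \cite{GL23}. Recent results in neighbouring settings concern Hessian equations \cite{Fan26} and big classes on K\"ahler manifolds \cite{GM26}.

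The proof in \cite{BLZ26} regularizes all the data at once and has two difficult parts. The first is to bound the approximate solutions from below and to identify their limit. Since the density is only known to be integrable, this requires a relative $L^\infty$ estimate, the existence theory for weak solutions, and several constructions with envelopes. The second is a Laplacian estimate. Following \cite{GL10,TW10,GL23}, it controls the torsion by means of special coordinates, an auxiliary concave function, and a case distinction at the maximum point.

We avoid all of these devices. The argument consists of three observations.

\begin{enumerate}
\item \emph{The dependence on the unknown can be removed at the start.} The function $f(\cdot,\varphi)$ is a difference of two bounded quasi-psh functions. Hence \eqref{eq: CMAE} takes the form $(\theta+dd^c\varphi)^n=e^{\varphi+p-q}\omega^n$ with $p,q$ quasi-psh.
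\item \emph{The torsion is harmless for $\log(1+\lambda)$.} If $\lambda$ is the largest eigenvalue of the unknown metric, then $\log(1+\lambda)$ satisfies the same differential inequality as $\log\lambda$ does in the K\"ahler case. The proof is a short computation in arbitrary holomorphic coordinates.
\item \emph{The solution is its own barrier.} We regularize both $p$ and $q$, but remove the regularization of $p$ first. The resulting solutions lie above $\varphi$ and decrease to it. This gives the lower bound and identifies the limit.
\end{enumerate}

The idea of solving auxiliary equations with the factor $e^{u}$, and of recovering $\varphi$ by the domination principle, is that of \cite{BLZ26}. Observation (1) isolates the convexity which enters their test function through a quadratic term. For K\"ahler-Einstein metrics, the unknown is already placed in $\psi^-$ in \cite{BBEGZ19}. Our maximum principle is that of Aubin and Yau \cite{Aub78,Yau78}, with the weight $\rho$ of Tsuji \cite{Tsu88} and the weight $q$ of \cite{Pau08,BBEGZ19}. It is applied to one direction at a time, as in \cite{HMW10}. The passage from a bounded Laplacian to smoothness follows \cite{Wan12,TWWY15}. What we add is (2), for which we know no earlier reference, and the use of (3) in place of the $L^\infty$ theory.

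Besides basic pluripotential theory and linear elliptic estimates, we quote four results: regularization of quasi-psh functions, Cherrier's existence theorem for smooth data, the domination principle, and the Evans-Krylov-Caffarelli theorem for uniformly elliptic equations. A version of each is also used in \cite{BLZ26}.

\medskip

\noindent{\bf Organization of the article.} Section \ref{sect: prelim} states the quoted results and proves (1). Section \ref{sect: estimates} proves (2) and deduces the Laplacian estimate. In Section \ref{sect: smooth} we carry out (3) and prove Theorem \ref{thm: main}.

\section{Preliminaries}\label{sect: prelim}

We normalize $dd^c=\ii\partial\bar\partial$. Multiplying $\omega$ by a constant only changes $\delta_0$ and adds a constant to $f$, so we may assume $\theta\leq\omega$. We also assume $\rho\leq0$. The letter $C$ denotes a constant which may change from line to line.

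\subsection{Elementary inequalities}
For real $(1,1)$-forms $\alpha>0$ and $\beta$, let $\Tr_\alpha\beta=n\,\beta\wedge\alpha^{n-1}/\alpha^n$ and $\Delta_\alpha u=\Tr_\alpha(dd^cu)$. For a $(1,0)$-vector $\xi$ we write $\beta(\xi)=\sum\beta_{i\bar j}\xi_i\bar\xi_j$ and $u_{\xi\bar\xi}=(dd^cu)(\xi)$.

\begin{lemma}\label{lem: elementary}
Let $\alpha>0$ and $\beta\geq0$ be $(1,1)$-forms. Then
\begin{enumerate}
\item[(a)] $\beta\leq(\Tr_\alpha\beta)\,\alpha$ and $\log(\beta^n/\alpha^n)\leq\Tr_\alpha\beta$;
\item[(b)] if $\beta>0$ and $\Tr_\beta\alpha\leq T$, then $\alpha+\beta\leq(1+T)T^{n-1}(\beta^n/\alpha^n)\,\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $\beta$ relative to $\alpha$. Part (a) is clear. In (b) each $\lambda_i$ is at least $1/T$, so $1+\lambda_i\leq(1+T)\lambda_i\leq(1+T)T^{n-1}\lambda_1\cdots\lambda_n$.
\end{proof}

\subsection{Quasi-plurisubharmonic functions}
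A quasi-psh function is locally the sum of a psh function, not identically $-\infty$, and a smooth one. It belongs to $\PSH(X,\eta)$, or is $\eta$-psh, if $\eta+dd^cu\geq0$. We use three standard facts.

\begin{enumerate}
\item[(P1)] A quasi-psh function on $X$ is the limit of a decreasing sequence of smooth functions in $\PSH(X,K\omega)$, for some constant $K$ \cite{Dem92,BK07}.
\item[(P2)] The integrals $\int_X(\sup_Xu-u)\,\omega^n$ are uniformly bounded for $u\in\PSH(X,2\omega)$; see \cite[\S1.1]{GL23}.
\item[(P3)] Let $\chi$ be quasi-psh with $dd^c\chi\geq\gamma$, where $\gamma$ is a smooth form. If $h$ is smooth and $h+\chi$ has a finite local maximum at $x_0$, then $dd^ch+\gamma\leq0$ at $x_0$.
\end{enumerate}
Indeed, if (P3) failed, then $h+\chi$ would be strictly subharmonic on a small holomorphic disc through $x_0$, with a maximum at the centre.

\begin{lemma}\label{lem: difference}
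Let $\varphi$ be a bounded quasi-psh function and $g\in C^\infty(X\times\R)$. Then $g(\cdot,\varphi)+Me^\varphi$ is quasi-psh for every sufficiently large constant $M$.
\end{lemma}

\begin{proof}
Take smooth $v_j\in\PSH(X,K\omega)$ decreasing to $\varphi$. Their values lie in a fixed compact interval $I$. For $M$ large, $\Phi(x,t)=g(x,t)+Me^t$ satisfies $\Phi_t\geq0$ and $\Phi_{tt}\geq1$ on $X\times I$. Put $\sigma=\partial_x\Phi_t$. For $v=v_j$, the chain rule and completion of the square give
\begin{align*}
dd^c\big(\Phi(\cdot,v)\big)&=dd^c_x\Phi+\Phi_t\,dd^cv+\ii\big(\Phi_{tt}\,\partial v\wedge\bar\partial v+\partial v\wedge\bar\sigma+\sigma\wedge\bar\partial v\big)\\
&\geq dd^c_x\Phi-K\Phi_t\,\omega-\ii\sigma\wedge\bar\sigma\;\geq\;-C\omega,
\end{align*}
with $C$ independent of $j$. The functions $\Phi(\cdot,v_j)$ decrease to $\Phi(\cdot,\varphi)$, which is therefore $C\omega$-psh.
\end{proof}

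\subsection{The Monge-Amp\`ere operator}
Let $\eta$ be a smooth real $(1,1)$-form and $u$ a bounded $\eta$-psh function. Locally, choose a smooth $h$ with $dd^ch\geq\eta$. The positive measure $(\eta+dd^cu)^n$ is defined by expanding $\big((\eta-dd^ch)+dd^c(h+u)\big)^n$; see \cite{BT82,DK12}. The Bedford-Taylor convergence theorem, together with local convolution, gives the following properties.

\begin{enumerate}
\item[(M1)] If $\eta_j\to\eta$ uniformly, and bounded $\eta_j$-psh functions $u_j$ converge uniformly, or decrease, to a bounded function $u$, then $(\eta_j+dd^cu_j)^n\to(\eta+dd^cu)^n$ weakly.
\item[(M2)] If $\eta\leq\eta'$, then $(\eta+dd^cu)^n\leq(\eta'+dd^cu)^n$.
\item[(M3)] Where $dd^cu$ has locally bounded coefficients, $(\eta+dd^cu)^n$ is the pointwise wedge product.
\end{enumerate}

The next two statements provide existence for smooth data and comparison for bounded functions.

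\begin{theorem}[Cherrier \cite{Che87}]\label{thm: Cherrier}
If $\eta$ is a Hermitian metric on $X$ and $h\in C^\infty(X)$, there is $u\in C^\infty(X)$ with $\eta+dd^cu>0$ and $(\eta+dd^cu)^n=e^{u+h}\omega^n$.
\end{theorem}

\begin{prop}[Domination principle, {\cite[Corollary 1.14]{GL23}}]\label{prop: domination}
Let $\eta$ be semipositive and big, and let $u,v$ be bounded $\eta$-psh functions. If
\[
e^{-v}(\eta+dd^cv)^n\geq e^{-u}(\eta+dd^cu)^n,
\]
then $v\leq u$.
\end{prop}

We also recall the interior regularity theorem for concave uniformly elliptic equations.

\begin{theorem}[Evans, Krylov, Caffarelli]\label{thm: EKC}
Let $\mathcal F(R,x)$ be defined for real symmetric $m\times m$ matrices $R$ and for $x$ in a ball of $\R^m$. Assume that $\mathcal F$ is uniformly elliptic and concave in $R$, and that $|\mathcal F(R,x)-\mathcal F(R,y)|\leq C|x-y|$. If $u\in W^{2,r}_{\rm loc}$ with $r>m$ and $\mathcal F(D^2u,x)=0$ almost everywhere, then $u\in C^{2,\alpha}_{\rm loc}$ for some $\alpha>0$.
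\end{theorem}

This is \cite[Theorems 6.6 and 8.1]{CC95}, since such a function $u$ is a viscosity solution by Bony's maximum principle \cite{Lio83}.

\section{A priori estimates}\label{sect: estimates}

In this section $\eta=\theta+\varepsilon\omega$ with $0<\varepsilon\leq1$, so that $0<\eta\leq2\omega$. We consider a smooth function $u$ with $\tw:=\eta+dd^cu>0$, and we set
\[
F=\log(\tw^n/\omega^n),\qquad\tau=\Tr_\tw\omega .
\]
Fix a finite cover of $X$ by coordinate balls, each relatively compact in a larger chart. In these balls $\omega$ is uniformly equivalent to the Euclidean metric, and the coefficients of $\omega$ and $\eta$ are bounded in $C^2$, independently of $\varepsilon$.

\begin{lemma}\label{lem: key}
Let $\xi\neq0$ be a constant $(1,0)$-vector field on one of these balls, and put $a=\tw(\xi)$, $b=\omega(\xi)$. Then
\[
\Delta_\tw\log\Big(1+\frac ab\Big)\geq\frac{F_{\xi\bar\xi}}{a+b}-B\tau,
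\]
where $B>0$ depends only on $(X,\omega,\theta)$.
\end{lemma}

\begin{proof}
After scaling $\xi$ and making a unitary change of coordinates, we may assume $\xi=\partial/\partial z_1$. Let $G=(g_{i\bar j})=(\eta_{i\bar j}+u_{i\bar j})$ be the matrix of $\tw$. Then $a=g_{1\bar1}$, $C^{-1}\leq b\leq C$, and $\tr G^{-1}\leq C\tau$. Since the partial derivatives of $u$ commute,
\begin{equation}\label{eq: commute}
\partial_i(a+b)=\partial_1g_{i\bar1}+O(1),\qquad
\partial_i\partial_{\bar j}(a+b)=\partial_1\partial_{\bar1}g_{i\bar j}+O(1),
\end{equation}
where the terms $O(1)$ involve only $\eta$ and $\omega$.

Let $N$ be the Hilbert-Schmidt norm of $G^{-1/2}(\partial_1G)G^{-1/2}$. Applying $\partial_1\partial_{\bar1}$ to the identity $\log\det G=F+\log\det(\omega_{i\bar j})$ gives
\[
\tr(G^{-1}\partial_1\partial_{\bar1}G)-N^2=F_{1\bar1}+O(1).
\]
By the second identity in \eqref{eq: commute}, it follows that
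\begin{equation}\label{eq: second order}
\Delta_\tw(a+b)\geq F_{1\bar1}+N^2-C(1+\tau).
\end{equation}

The column vector $(\partial_1g_{i\bar1})_i$ equals $(\partial_1G)e_1$. Its $\tw$-norm, as a covector, is
\[
|G^{-1/2}(\partial_1G)e_1|\leq N|G^{1/2}e_1|=N\sqrt a .
\]
The first identity in \eqref{eq: commute} and the Cauchy-Schwarz inequality therefore give
\begin{equation}\label{eq: first order}
|\partial(a+b)|_\tw\leq N\sqrt a+\sqrt{C\tau}\,\sqrt b\leq\sqrt{N^2+C\tau}\,\sqrt{a+b}.
\end{equation}
When we combine \eqref{eq: second order} and \eqref{eq: first order}, the terms $N^2$ cancel:
\[
\Delta_\tw\log(a+b)=\frac{\Delta_\tw(a+b)}{a+b}-\frac{|\partial(a+b)|^2_\tw}{(a+b)^2}\geq\frac{F_{1\bar1}-C(1+\tau)}{a+b}.
\]
Lemma \ref{lem: elementary}(a) gives $b\leq\tau a$, so $(1+\tau)/(a+b)\leq 1/a+\tau/b\leq 2\tau/b\leq C\tau$. Since $|\Delta_\tw\log b|\leq C\tau$, the lemma follows.
\end{proof}

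\begin{remark}
The term $\sqrt{C\tau}\sqrt b$ in \eqref{eq: first order} accounts for the torsion of $\eta$. If we worked with $\log a$, it would leave a cross term linear in $N$, with no multiple of $N^2$ left to absorb it. Working with $\log(a+b)$ removes this term.
\end{remark}

\begin{prop}\label{prop: Laplacian}
Fix $K,\delta>0$. Assume that
\begin{enumerate}
\item $\tw^n=e^{u+p-q}\omega^n$, where $p,q\in\PSH(X,K\omega)$ are smooth;
\item $|u|\leq K$ and $p\leq K$;
\item $\chi\leq0$ is a quasi-psh function with $\eta+dd^c\chi\geq\delta\omega$.
\end{enumerate}
Then $\tw\leq Ce^{-q-A\chi}\,\omega$, where $A,C>0$ depend only on $K$, $\delta$ and $(X,\omega,\theta)$.
\end{prop}

\begin{proof}
Set $A=(B+K+3)/\delta$. The function
\[
H(x,\xi)=\log\Big(1+\frac{\tw(\xi)}{\omega(\xi)}\Big)+q(x)-Au(x)+A\chi(x)
\]
is upper semicontinuous on the projectivized tangent bundle, so it has a finite maximum at some point $(x_0,\xi)$. As $|u|\leq K$, it suffices to prove $H(x_0,\xi)\leq C$.

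Extend $\xi$ to a constant vector field on a coordinate ball containing $x_0$, and define $a,b$ as in Lemma \ref{lem: key}. Apply (P3) to $H(\cdot,\xi)$ and take the trace with respect to $\tw$. Since $dd^cu+\eta=\tw$, we obtain at $x_0$
\begin{equation}\label{eq: upper}
\Delta_\tw\big(\log(1+a/b)+q\big)\leq An-A\delta\tau .
\end{equation}

On the other hand, $F=u+p-q$ satisfies $dd^cF\geq-\beta$, where $\beta=(K+2)\omega+dd^cq\geq0$. By Lemma \ref{lem: elementary}(a),
\[
\frac{F_{\xi\bar\xi}}{a+b}\geq-\frac{\beta(\xi)}{a}\geq-\Tr_\tw\beta=-(K+2)\tau-\Delta_\tw q .
\]
Lemma \ref{lem: key} thus yields
\begin{equation}\label{eq: lower}
\Delta_\tw\big(\log(1+a/b)+q\big)\geq-(B+K+2)\tau .
\end{equation}
Comparing \eqref{eq: upper} and \eqref{eq: lower}, we get $\tau(x_0)\leq An$. Lemma \ref{lem: elementary}(b) then gives $1+a/b\leq Ce^{u+p-q}$ at $x_0$. Hence
\[
H(x_0,\xi)\leq C+\big(u+p-Au+A\chi\big)(x_0)\leq C. \qedhere
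\]
\end{proof}

\section{Bounded solutions are smooth}\label{sect: smooth}

\subsection{Monotone approximation}
We now transfer the Laplacian estimate to weak solutions.

\begin{prop}\label{prop: weak}
Let $p,q$ be quasi-psh functions on $X$, and let $\varphi$ be a bounded $\theta$-psh function with
\begin{equation}\label{eq: reduced}
(\theta+dd^c\varphi)^n=e^{\varphi+p-q}\omega^n .
\end{equation}
Let $U$ be an open set on which $q$ and $\rho$ are locally bounded. Then $dd^c\varphi$ has locally bounded coefficients on $U$, and $\theta+dd^c\varphi\leq Ce^{-q-A\rho}\omega$ there, for some constants $A,C$.
\end{prop}

\begin{proof}
By (P1), choose smooth $K\omega$-psh functions $p_k\searrow p$ and $q_j\searrow q$. Put $\theta_j=\theta+j^{-1}\omega$ for $j\geq 1$. Theorem \ref{thm: Cherrier} provides smooth solutions of
\[
(\theta_j+dd^cu_{j,k})^n=e^{u_{j,k}+p_k-q_j}\omega^n,\qquad\theta_j+dd^cu_{j,k}>0 .
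\]

\smallskip
\noindent\emph{Step 1. The functions $u_{j,k}$ are uniformly bounded from above.}
Write $u=u_{j,k}$. By Lemma \ref{lem: elementary}(a),
\[
u+p-q_1\leq u+p_k-q_j\leq\Tr_\omega(\theta_j+dd^cu)\leq2n+\Delta_\omega u .
\]
By Stokes' theorem and (P2),
\[
\int_X\Delta_\omega u\;\omega^n=n\int_X\big(u-\sup_Xu\big)\,dd^c\omega^{n-1}\leq C .
\]
Since $p-q_1$ is integrable, we get $\int_Xu\,\omega^n\leq C$. Using (P2) again, $\sup_Xu\leq C$.

\smallskip
\noindent\emph{Step 2. Let $k\to\infty$ with $j$ fixed.}
At a minimum point of $u_{j,k}$ we have $e^{u_{j,k}+p_k-q_j}\geq j^{-n}$. Hence
\[
u_{j,k}\geq-n\log j-\max_Xp_1+\min_Xq_j .
\]
So Proposition \ref{prop: Laplacian}, with $\chi=0$ and $\delta=1/j$, bounds $\Delta_\omega u_{j,k}$ on $X$ independently of $k$. By linear elliptic estimates, $(u_{j,k})_k$ is bounded in $C^1(X)$. A subsequence therefore converges uniformly to a continuous $\theta_j$-psh function $u_j$. By (M1) and dominated convergence,
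\begin{equation}\label{eq: uj}
(\theta_j+dd^cu_j)^n=e^{u_j+p-q_j}\omega^n .
\end{equation}

\smallskip
\noindent\emph{Step 3. The functions $u_j$ decrease to $\varphi$.}
We have $\theta\leq\theta_{j+1}\leq\theta_j$ and $q\leq q_{j+1}\leq q_j$. By (M2), both $v=\varphi$ and $v=u_{j+1}$ satisfy
\[
(\theta_j+dd^cv)^n\geq e^{v+p-q_j}\omega^n .
\]
Proposition \ref{prop: domination} gives $\varphi\leq u_j$ and $u_{j+1}\leq u_j$. Thus $u_j$ decreases to a bounded $\theta$-psh function $u_\infty\geq\varphi$. The densities in \eqref{eq: uj} are at most $Ce^{p-q}$, which is integrable by \eqref{eq: reduced}. By (M1) and dominated convergence, $u_\infty$ solves \eqref{eq: reduced}. Proposition \ref{prop: domination} now gives $u_\infty=\varphi$.

\smallskip
\noindent\emph{Step 4. Conclusion.}
By Step 2 we can choose $k(j)$ so that $w_j=u_{j,k(j)}$ satisfies $|w_j-u_j|\leq1/j$. By Steps 1 and 3, we have $\inf_X\varphi-1\leq w_j\leq C$ and $w_j\to\varphi$ in $L^1(X)$. We apply Proposition \ref{prop: Laplacian} once more, this time with $\chi=\rho$ and $\delta=\delta_0$. It gives
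\[
0\leq\theta_j+dd^cw_j\leq Ce^{-q_j-A\rho}\omega\leq Ce^{-q-A\rho}\omega,
\]
with $A,C$ independent of $j$. The right-hand side is locally bounded on $U$, and we let $j\to\infty$ in the sense of distributions.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
By Lemma \ref{lem: difference}, applied to $g(x,t)=f(x,t)-t$ and to $g=0$, the functions
\[
p=\psi^++f(\cdot,\varphi)-\varphi+Me^\varphi,\qquad q=\psi^-+Me^\varphi
\]
are quasi-psh for $M$ large. With this choice, \eqref{eq: CMAE} is exactly \eqref{eq: reduced}. Both $q$ and $\rho$ are locally bounded on $\Omega\setminus D$. By Proposition \ref{prop: weak}, $dd^c\varphi$ has locally bounded coefficients there, and \eqref{eq: main bound} holds.

The rest of the argument is local and follows \cite{Wan12,TWWY15}. Work on a coordinate ball relatively compact in $\Omega\setminus D$. By the Calder\'on-Zygmund estimates, $\varphi\in W^{2,r}$ for all $r<\infty$. In particular $\varphi$ is Lipschitz. By (M3), the matrix $Q=(\theta_{i\bar j}+\varphi_{i\bar j})\geq 0$ satisfies
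\begin{equation}\label{eq: local}
\det Q=h^n\quad\text{a.e.},\qquad h:=\Big(e^{f(\cdot,\varphi)+\psi^+-\psi^-}\det(\omega_{i\bar j})\Big)^{1/n}.
\end{equation}
The function $h$ is Lipschitz and bounded below by a positive constant. As $Q$ is bounded, its eigenvalues lie almost everywhere in some interval $[\Lambda^{-1},\Lambda]$.

Let $\mathcal S$ be the set of Hermitian matrices of determinant $1$ with eigenvalues in $[\Lambda^{-2},\Lambda^2]$. The arithmetic-geometric mean inequality gives $\tr(SQ)\geq nh$ for all $S\in\mathcal S$, with equality for $S=hQ^{-1}\in\mathcal S$. Hence
\[
\min_{S\in\mathcal S}\,\tr\Big(S\big(\theta_{i\bar j}(z)+\varphi_{i\bar j}\big)\Big)-nh(z)=0\quad\text{a.e.}
\]
As a function of the real Hessian of $\varphi$, the left-hand side is a minimum of affine operators with common ellipticity constants. It is therefore concave and uniformly elliptic, and it is Lipschitz in $z$ uniformly in the Hessian. Theorem \ref{thm: EKC} gives $\varphi\in C^{2,\alpha}_{\rm loc}$. The right-hand side of \eqref{eq: local} is a smooth function of $(z,\varphi)$, so the Schauder estimates \cite[Lemma 17.16]{GT01} show that $\varphi$ is smooth. \qed

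\end{document}
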